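\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically tight bounds for online vector covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the best possible asymptotic competitive ratio for online
covering of bins by $d$-dimensional vectors is $(1+o(1))d$, and that it
is exactly $3$ for $d=2$. Both statements hold for deterministic and for
randomized algorithms. We prove a lower bound of $d+1$ by a weight based
analysis of an input with branching, and we design algorithms giving
upper bounds of $\lceil 3d/2\rceil$ and $d+O(\sqrt d\log d)$. The
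previous bounds, published in 1998, were $d+\frac12$ and $2d$. Both are
improved for every $d\geq 2$.
\end{abstract}

\section{Introduction}
Vector covering \cite{Alon,CKPT} is the multidimensional version of bin
covering \cite{AJKL}. It models the task of forming as many groups as
possible, each meeting a demand for every one of $d$ resources. The
items are vectors in $[0,1]^d$, and they are to be partitioned into
bins. A bin is \emph{covered in coordinate $j$} if the $j$th components
of its items add up to at least $1$, and it is \emph{covered} if this
holds for all $d$ coordinates. The objective is to maximize the number
of covered bins. In the online problem, every item must be assigned
irrevocably when it arrives. Any number of bins may be in use at the
same time.

We write $ALG(I)$ and $OPT(I)$ for the numbers of bins covered on input
$I$ by an algorithm ALG and by an optimal offline solution. The
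asymptotic competitive ratio of ALG is
\[
\lim_{M\to\infty}\ \sup_{I:\,OPT(I)\geq M}\ \frac{OPT(I)}{ALG(I)} .
\]
For a randomized algorithm, the input does not depend on the random
bits, and $ALG(I)$ is replaced by its expectation. Let $R_d$ and
$R_d^{\rm rand}$ be the infima of this ratio over deterministic and over
randomized online algorithms in dimension $d$, so that
$R_d^{\rm rand}\leq R_d$. Much of the literature states the reciprocals
of these values.

The case $d=1$ was resolved in the 1980s. Assmann, Johnson, Kleitman,
and Leung \cite{AJKL} showed that filling one bin at a time has ratio
$2$, and Csirik and Totik \cite{CT} proved that $R_1=2$. For $d\geq2$,
Alon, Azar, Csirik, Epstein, Sevastianov, Vestjens, and Woeginger
\cite{Alon} proved that
\[
d+\tfrac12\ \leq\ R_d\ \leq\ 2d .
\]
Later work dealt with variable sized bins \cite{Ep} and with the
hardness of the offline problem \cite{San,Ray}. To the best of our
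knowledge, neither online bound has been improved. Thus the leading
constant of $R_d$ was known only up to a factor of $2$, and $R_2$ was
known only to lie in $[2.5,4]$. We settle both questions by proving that
\[
d+1\ \leq\ R_d^{\rm rand}\ \leq\ R_d\ \leq\
\min\left\{\lceil 3d/2\rceil,\ d+O(\sqrt d\log d)\right\} .
\]
We do not determine the exact value of $R_d$ for a fixed $d\geq3$.

The upper bound of $2d$ is a product of two losses. The algorithm of
\cite{Alon} divides the input into $d$ balanced parts and makes each
part responsible for one coordinate, which loses a factor of $d$. Each
part is then a one-dimensional input, which loses a factor of $2$. Our
results show that an adversary can add these losses, but cannot multiply
them.

\paragraph{New features of our work.}
The lower bound applies a method that Balogh, B\'ek\'esi, D\'osa,
Epstein, and Levin \cite{BBDEL} introduced for classic bin packing. The
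input is a tree of batches, and the items of all branches are given
weights. A bin of the algorithm is examined in all branches at once, and
its price is the total weight that it receives in them. For a covering
problem, we need the price to pay for all the branches in which the bin
gets covered. Our tree branches twice. The first branching uses tiny
items followed by items of size almost $1$, an idea of Csirik and Totik
\cite{CT}. The second one selects the coordinate that is scarce, and it
yields a term linear in $d$, like the bound of \cite{Alon}. We do not
need the adaptive item sizes of \cite{BBDEL}, so the bound holds for
randomized algorithms as well.

The inequality for prices also suggests our first algorithm. It shows
that a set of $c$ coordinates can share the items at a cost of $c+1$
rather than $2c$. The difficulty is to make different sets of
coordinates complete the same bins. We do this by keeping the partially
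covered bins nested, and by choosing the sets anew for every item. The
second algorithm is based on the fact that only components that are not
small cause the factor of $2$. We show that all such components can be
handled with a vanishing fraction of the input.

Sections \ref{sec:input}--\ref{sec:weights} contain the lower bound, and
Sections \ref{sec:split}--\ref{sec:high} contain the algorithms. We
assume that $d\geq2$, and we let $[d]=\{1,\ldots,d\}$.

\section{The input}\label{sec:input}
Let $t\geq1$, $K\geq3$, and $M\geq1$ be integers. Let
$N_i=M\cdot K^{d-1}\cdot 2^{t-i}$ for $0\leq i\leq t$, so that
$2^iN_i=N_0$, and let $\eta=\frac1{2N_0}$. For every $1\leq i\leq t$ and
$j\in[d]$, the input $I_{ij}$ consists of three batches.
\begin{itemize}
\item The first batch has $N_0$ \emph{tiny items}, each equal to
$(\eta,0,\ldots,0)$.
\item The second batch has $N_i$ \emph{main items}, each equal to
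\[
\left(1-2^i\eta,\ \frac1K,\ \frac1{K^2},\ \ldots,\ \frac1{K^{d-1}}\right).
\]
\item The third batch has $N_i$ \emph{closing items}. The $j$th
component of such an item is $0$, and its other components are $1$.
\end{itemize}
All components are in $[0,1]$, as $2^i\eta\leq\frac12$. The first batch
is common to all $td$ inputs, and the second one depends only on $i$.
Hence the algorithm packs the tiny items without knowing $i$ or $j$, and
it packs the main items without knowing $j$.

\section{Bounds on the optimal profits}
\begin{lemma}\label{lem:opt}
For all $i$ and $j$, we have $OPT(I_{ij})\geq N_i/K^{j-1}\geq M$.
\end{lemma}
\begin{proof}
One closing item covers all coordinates other than $j$. For $j=1$, form
$N_i$ bins, each with one closing item, one main item, and $2^i$ tiny
items. This uses $2^iN_i=N_0$ tiny items, and the first components in
each bin add up to $1$. For $j\geq2$, form $N_i/K^{j-1}$ bins, each with
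one closing item and $K^{j-1}$ main items.
\end{proof}

\section{An analysis using weights}\label{sec:weights}
Fix a deterministic algorithm ALG, and number its bins in the order of
their first use. For a bin $B$, the number $a(B)$ of its tiny items is
the same in all inputs. The number $n_i(B)$ of its main items in
$I_{ij}$ does not depend on $j$. A bin that is not used for some input
is regarded as empty for that input.

\paragraph{Weights of items and prices of bins.}
A tiny item has weight $4$, a main item of branch $i$ has weight $2^i$,
and a closing item has weight $0$. Counting every item of the tree once,
the total weight is
\[
W=4N_0+\sum_{i=1}^t2^iN_i=(t+4)N_0 .
\]
The \emph{price} of a bin $B$ is $4a(B)+\sum_{i=1}^t2^in_i(B)$. The
prices of all bins add up to $W$.

\paragraph{Multipliers of inputs.}
Let $k_0=0$, $k_1=2$, and $k_j=K^{j-1}$ for $2\leq j\leq d$. This
sequence is increasing. The \emph{multiplier} of $I_{ij}$ is
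$2^i(k_j-k_{j-1})$.

\begin{lemma}\label{lem:price}
The price of a bin is at least the sum of the multipliers of the inputs
in which it is covered.
\end{lemma}
\begin{proof}
Fix a bin, and write $a$ and $n_i$ for its numbers of items. Let
$x_{ij}=1$ if it is covered in $I_{ij}$, and $x_{ij}=0$ otherwise. We
write $\mathbf 1[\cdot]$ for the indicator of a condition.

If $j\geq2$, only main items have a positive $j$th component in
$I_{ij}$, so $x_{ij}\leq\mathbf 1[n_i\geq k_j]$. Now let $j=1$. The
first components of all tiny items add up to $\frac12$, so a covered bin
contains a main item. If it contains exactly one, then it also contains
at least $2^i$ tiny items. Thus
$x_{i1}\leq\mathbf 1[n_i\geq k_1]+\mathbf 1[a\geq2^i]$.

The sum of $k_j-k_{j-1}$ over the indices $j$ with $k_j\leq n_i$
telescopes to at most $n_i$. Therefore
\[
\sum_{j=1}^d(k_j-k_{j-1})x_{ij}\ \leq\ n_i+2\cdot\mathbf 1[a\geq2^i] .
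\]
Multiply this by $2^i$ and add over $i$. The claim follows since
$\sum_{i:\,2^i\leq a}2^i\leq2a$.
\end{proof}

\paragraph{From the prices to the competitive ratio.}
Adding the inequality of Lemma \ref{lem:price} over all bins gives
\begin{equation}\label{eq:main}
\sum_{i=1}^t\sum_{j=1}^d2^i(k_j-k_{j-1})\cdot ALG(I_{ij})\ \leq\ (t+4)N_0 .
\end{equation}

\begin{theorem}\label{thm:lb}
We have $R_d^{\rm rand}\geq d+1$.
\end{theorem}
\begin{proof}
Consider a randomized algorithm whose asymptotic competitive ratio is
smaller than a number $R$. Inequality (\ref{eq:main}) holds for every
choice of its random bits, so it holds in expectation. Fix $t$ and $K$.
By Lemma \ref{lem:opt}, if $M$ is sufficiently large, then the expected
value of $ALG(I_{ij})$ is at least $N_i/(R\cdot K^{j-1})$ for all $i$
and $j$. We have
\begin{equation}\label{eq:sum}
\sum_{j=1}^d\frac{k_j-k_{j-1}}{K^{j-1}}
=2+\left(1-\frac2K\right)+(d-2)\left(1-\frac1K\right)=d+1-\frac dK .
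\end{equation}
As $2^iN_i=N_0$, inequality (\ref{eq:main}) yields
$R\geq\frac t{t+4}\left(d+1-\frac dK\right)$. Now let $t$ and $K$ tend
to infinity.
\end{proof}

\section{Splitting the input into streams}\label{sec:split}
We turn to the upper bounds. Let $S_j$ be the sum of the $j$th
components of all items of an input $I$. The only property of an optimal
solution that we use is that $OPT(I)\leq S_j$ for every $j$.

Both algorithms divide the items among several \emph{streams}, each with
its own packing rule. We describe the division by probabilities, and we
carry it out deterministically using the next lemma. It is a standard
use of pessimistic estimators \cite{Rag}, and we include the proof for
completeness.

Consider a countable set of \emph{counters}. In every step, we are shown
a probability distribution on a finite set of actions, and we must
choose one of the actions. Each action has a \emph{gain} in $[0,1]$ for
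each counter, and only finitely many of these gains are non-zero. The
actions, probabilities, and gains may depend on our earlier choices. For
a counter $c$, let $E_c$ be the sum of its expected gains over the steps
so far, and let $G_c$ be the sum of its gains from the chosen actions.

\begin{lemma}\label{lem:select}
Let $0<\lambda\leq1$, and let $\pi_c>0$ satisfy $\sum_c\pi_c\leq1$.
There is a deterministic online rule for choosing the actions such that
at all times
\begin{equation}\label{eq:pot}
\sum_c\pi_c\exp\left((1-e^{-\lambda})E_c-\lambda G_c\right)\leq1 .
\end{equation}
In particular,
$G_c\geq(1-\lambda)E_c-\frac1\lambda\ln\frac1{\pi_c}$ for every counter
$c$.
\end{lemma}
\begin{proof}
Inequality (\ref{eq:pot}) holds initially. By convexity,
$e^{-\lambda g}\leq1-(1-e^{-\lambda})g$ for $g\in[0,1]$. Hence the gain
$g$ of a random action for a given counter satisfies
$\mathbb E[e^{-\lambda g}]\leq\exp(-(1-e^{-\lambda})\mathbb E[g])$, and
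no term of (\ref{eq:pot}) increases in expectation. Thus some action
does not increase the sum, and we choose such an action. The last claim
holds because every term is at most $1$, and
$1-e^{-\lambda}\geq\lambda(1-\lambda)$.
\end{proof}

If the probabilities that we specify add up to less than $1$, the rest
is given to the action of \emph{discarding} the item, all of whose gains
are zero. A discarded item is put into an arbitrary bin, and it is
ignored from then on.

\section{An algorithm for every dimension}\label{sec:all}
Let $\rho=\lceil 3d/2\rceil$, and fix an integer $k\geq2$. In this
section, a component is \emph{small} if it is below $\frac1k$, and it is
\emph{large} otherwise.

\paragraph{Streams and bundles.}
Every stream has an associated set of coordinates. It cuts the sequence
of its items into \emph{bundles}, and all items of a bundle go into the
same bin. There are two kinds of streams.
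\begin{itemize}
\item For $j\in[d]$, stream $j$ has the set $\{j\}$. It receives only
items whose $j$th component is small. A bundle is finished once its
$j$th components add up to at least $1$.
\item For a non-empty set $A\subseteq[d]$ and an integer $1\leq n\leq k$,
stream $(A,n)$ has the set $A$. It receives only items whose components
in $A$ are all at least $\frac1n$. A bundle is finished once it has $n$
items.
\end{itemize}
A finished bundle covers its bin in every coordinate of its set. Each
stream has at most one unfinished bundle, so there are at most $d+k2^d$
unfinished bundles at any time.

\paragraph{Labels and groups.}
The \emph{label} of a bin is the union of the sets of all bundles
started in it, finished or not. Let $p_j$ be the number of started
bundles whose set contains $j$. We maintain the following invariant.
\begin{quote}
The labels form a chain under inclusion, and for every $j$, exactly
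$p_j$ bins have $j$ in their label.
\end{quote}
List the bins by non-increasing labels, with infinitely many bins with
an empty label at the end. By the invariant, the $h$th bin of the list
has the label $U_h=\{j:p_j\geq h\}$.

A \emph{class} is a maximal set of coordinates with the same value of
$p_j$. We partition $[d]$ into \emph{groups} by scanning the classes in
decreasing order of this value. If the first remaining class has at
least two coordinates, or if it is the last class, it becomes a group.
Otherwise, this class and the next one together become a group. Only the
last group can have a single coordinate, so there are at most
$\lceil d/2\rceil$ groups. The groups are recomputed before every item.

\begin{lemma}\label{lem:chain}
If a non-empty set $A$ is contained in a group, then a bundle with the
set $A$ can be started so that the invariant is preserved.
\end{lemma}
\begin{proof}
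Let $p=\max_{j\in A}p_j$ and $p'=\min_{j\in A}p_j$. Start the bundle in
bin $p+1$ of the list. Its label $U_{p+1}$ is disjoint from $A$, so the
second part of the invariant is preserved. Its new label is
$U=U_{p+1}\cup A$, and we compare $U$ with every $U_h$.

If $h>p$, then $U_h\subseteq U_{p+1}\subseteq U$. If $h\leq p'$, then
$U\subseteq U_h$. Finally, suppose that $p'<h\leq p$. Then the group
consists of a class $\{j_0\}$ of value $p$ and the next class, of value
$p'$, and we have $j_0\in A$. Hence
$U_h=U_{p+1}\cup\{j_0\}\subseteq U$.
\end{proof}

\paragraph{The assignment of an item.}
When an item $v=(v_1,\ldots,v_d)$ arrives, we give \emph{rates} to some
of the streams. For every small component $v_j$, stream $j$ gets rate
$1$. For every group, let $j_1,\ldots,j_r$ be those of its coordinates
in which $v$ is large, ordered so that the values $u_\ell=v_{j_\ell}$
are non-increasing. Let $u_{r+1}=0$ and $n_\ell=\lceil1/u_\ell\rceil$,
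so that $n_\ell\leq k$. For $1\leq\ell\leq r$, stream
$(\{j_1,\ldots,j_\ell\},n_\ell)$ gets rate $n_\ell(u_\ell-u_{\ell+1})$.
All these streams are allowed to receive $v$.

Summation by parts, with $n_0=0$, shows that the rates defined for the
large components of one group add up to
$\sum_\ell(n_\ell-n_{\ell-1})u_\ell$. This is a sum of the same form as
(\ref{eq:sum}), and the next proof shows that the main items of our
lower bound are essentially its worst case.

\begin{lemma}\label{lem:rates}
The rates of an item add up to at most $\rho$.
\end{lemma}
\begin{proof}
For a group with $r\geq1$ large components,
\[
\sum_{\ell=1}^rn_\ell(u_\ell-u_{\ell+1})
\leq\sum_{\ell=1}^r\frac{u_\ell-u_{\ell+1}}{u_\ell}
+\sum_{\ell=1}^r(u_\ell-u_{\ell+1})\leq r+u_1\leq r+1 .
\]
Every small component adds $1$. The total is therefore at most $d$ plus
the number of groups, which is at most $d+\lceil d/2\rceil=\rho$.
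\end{proof}

The probability of a stream is its rate divided by $\rho$. There is one
counter for each coordinate. Sending $v$ to stream $j$ has gain $v_j$
for counter $j$. Sending it to stream $(A,n)$ has gain $\frac1n$ for
every counter in $A$. All other gains are zero. The algorithm chooses an
action by Lemma \ref{lem:select}, with $\lambda=\frac1k$ and
$\pi_j=\frac1d$. If the chosen stream has an unfinished bundle, $v$
joins it. Otherwise $v$ starts a new bundle, which is placed by Lemma
\ref{lem:chain}. This is possible because the set of the chosen stream
is contained in a current group.

\begin{theorem}\label{thm:all}
We have $R_d\leq\lceil3d/2\rceil$.
\end{theorem}
\begin{proof}
The expected gain of an item $v$ for counter $j$ is $v_j/\rho$. This is
immediate if $v_j$ is small. If it is large and $j=j_m$ in its group,
the expected gain is
$\frac1\rho\sum_{\ell=m}^r(u_\ell-u_{\ell+1})=u_m/\rho$. Thus
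$E_j=S_j/\rho\geq OPT(I)/\rho$ at the end of the input.

The items of one bundle contribute at most $1+\frac1k$ to $G_j$ if the
set of the bundle contains $j$, and nothing otherwise. By Lemma
\ref{lem:select}, for every $j$,
\[
p_j\ \geq\ \frac{G_j}{1+1/k}\ \geq\
\frac{k-1}{k+1}\cdot\frac{OPT(I)}\rho-k\ln d .
\]
By the invariant, $\min_jp_j$ bins have the label $[d]$. Each of them is
covered unless it contains an unfinished bundle. Consequently,
\[
ALG(I)\ \geq\ \frac{k-1}{k+1}\cdot\frac{OPT(I)}\rho-k\ln d-d-k2^d .
\]
The asymptotic competitive ratio is at most $\frac{k+1}{k-1}\rho$, and
$k$ can be arbitrarily large.
\end{proof}

\section{An algorithm for large dimensions}\label{sec:high}
Let
\[
h=\lceil\log_2(2d^2)\rceil,\qquad \gamma=2+4\ln d,\qquad
q=\sqrt{\frac{8h\gamma}{d+1}} .
\]
We have $q=O(\log d/\sqrt d)$, and we assume that $d\geq12$ is large
enough for $q\leq\frac14$ to hold. In this section, a component is
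\emph{small} if it is below $\frac1d$, and it is \emph{large} otherwise.
Let $X_j$ and $L_j$ be the sums of the small and of the large $j$th
components presented so far. At the end of the input,
$X_j+L_j=S_j$. The bins have fixed numbers $1,2,\ldots$, and all streams
use this one sequence of bins.

\paragraph{Levels of items.}
Consider an item with at least one large component. Its \emph{level} is
the minimum of $L_j$ over the coordinates $j$ in which it is large,
where the values $L_j$ are taken just after its arrival. An item of
level $y$ is \emph{eligible} for an integer $i\geq1$ if
\[
\frac{2^i}{2d^2}<y\leq2^i .
\]
An item is eligible for at most $h$ integers. An item without large
components has no level, and it is not eligible for any integer.

\begin{lemma}\label{lem:level}
If $L_j\geq2^i$ at the end of the input, then the $j$th components of
the items that are eligible for $i$ add up to at least $2^{i-1}-1$.
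\end{lemma}
\begin{proof}
For $y>0$ and a coordinate $j'$, at most $dy$ items are large in $j'$
and leave $L_{j'}\leq y$ after their arrival. Thus at most $d^2y$ items
have level at most $y$. In particular, at most $2^{i-1}$ items have
level at most $2^i/(2d^2)$.

Now consider the items that are large in $j$ and leave $L_j\leq2^i$
after their arrival. Their $j$th components add up to at least $2^i-1$,
and their levels are at most $2^i$. All but at most $2^{i-1}$ of them
are eligible for $i$, and every component is at most $1$.
\end{proof}

\paragraph{The assignment of an item.}
There is a \emph{coordinate stream} $j$ for every $j\in[d]$, and a
\emph{level stream} $i$ for every integer $i\geq1$. For an item $v$,
coordinate stream $j$ has probability $\frac{1-q}d$ if $v_j$ is small,
and level stream $i$ has probability $\frac qh$ if $v$ is eligible for
$i$. No other stream may receive $v$. These probabilities add up to at
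most $1$.

We use a counter $j$ with $\pi_j=\frac1{2d}$ for every $j\in[d]$, and a
counter $(i,j)$ with $\pi_{ij}=\frac{2^{-i}}{2d}$ for every $i\geq1$ and
$j\in[d]$. Sending $v$ to coordinate stream $j$ has gain $v_j$ for
counter $j$. Sending it to level stream $i$ has gain $v_j$ for counter
$(i,j)$, for every $j$. All other gains are zero. The action is chosen
by Lemma \ref{lem:select} with $\lambda=\frac1d$.

\paragraph{Packing the streams.}
Coordinate stream $j$ uses the bins $1,2,\ldots$ in order. It moves to
the next bin once the $j$th components of its own items in the current
bin add up to at least $1$.

Level stream $i$ uses only the first
$m_i=\max\{1,\lfloor q2^i/(4h\gamma)\rfloor\}$ bins. It chooses among
them by its own, separate application of Lemma \ref{lem:select}. The
actions are these bins, each with probability $1/m_i$. There is a
counter for every pair of a bin $b\leq m_i$ and a coordinate $j$, whose
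gain is $v_j$ if $v$ is put into $b$, and zero otherwise. Here we use
$\lambda=1$, and $\pi_c=\frac1{m_id}$ for all counters.

\begin{lemma}\label{lem:small}
For every $j$, all bins whose numbers are at most
\[
\left(1-\frac1d\right)(1-q)\frac{X_j}{d+1}-d\ln(2d)-1
\]
are covered in coordinate $j$.
\end{lemma}
\begin{proof}
We have $E_j=(1-q)X_j/d$, so
$G_j\geq(1-\frac1d)(1-q)X_j/d-d\ln(2d)$. The $j$th components that
coordinate stream $j$ puts into one bin add up to less than
$1+\frac1d$. Hence it completes at least $\frac d{d+1}G_j-1$ bins.
\end{proof}

\begin{lemma}\label{lem:large}
There is an integer $i_0$, depending only on $d$, such that the
following holds at the end of the input for every $i\geq i_0$. All but
at most $m_i/d$ of the first $m_i$ bins are covered in every coordinate
$j$ with $L_j\geq2^i$.
\end{lemma}
\begin{proof}
Let $j$ satisfy $L_j\geq2^i$. By Lemmas \ref{lem:select} and
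\ref{lem:level}, the $j$th components of the items of level stream $i$
add up to
\[
G_{ij}\ \geq\ \left(1-\frac1d\right)\frac qh\left(2^{i-1}-1\right)
-d\left(i+\ln(2d)\right).
\]
As $1-\frac1d>\frac12$, we can choose $i_0$ so that for all $i\geq i_0$,
the right hand side is at least $q2^i/(4h)$, and also
$q2^i/(4h\gamma)\geq1$. Then $G_{ij}\geq\gamma m_i$.

Now consider inequality (\ref{eq:pot}) for the application of Lemma
\ref{lem:select} inside level stream $i$. For every bin $b\leq m_i$, the
expected gains of the counter of $b$ and $j$ add up to
$G_{ij}/m_i\geq\gamma$. If $b$ is not covered in coordinate $j$, the
actual gains of this counter add up to less than $1$. Since
$1-e^{-1}>\frac12$, its term in (\ref{eq:pot}) is then at least
\[
\frac{e^{\gamma/2-1}}{m_id}=\frac d{m_i} .
\]
So there are at most $m_i/d$ such pairs $(b,j)$ in total, over all
coordinates $j$ with $L_j\geq2^i$.
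\end{proof}

\begin{theorem}\label{thm:high}
We have $R_d\leq d+O(\sqrt d\log d)$.
\end{theorem}
\begin{proof}
Let $N=OPT(I)$, and let $i$ be the integer with $qN/2<2^i\leq qN$. We
may assume that $N$ is large enough for $i\geq i_0$ to hold. By the
definition of $q$,
\[
\frac N{d+1}-1\ \leq\ m_i\ \leq\ \frac{2N}{d+1} .
\]
Let
\[
n=\left\lfloor\left(1-\frac1d\right)(1-q)^2\frac N{d+1}-d\ln(2d)-1\right\rfloor ,
\]
and note that $n\leq m_i$.

If $L_j<2^i$, then $X_j=S_j-L_j\geq(1-q)N$, and by Lemma
\ref{lem:small} the first $n$ bins are covered in coordinate $j$. By
Lemma \ref{lem:large}, all but at most $m_i/d$ of these bins are also
covered in all the remaining coordinates. Therefore
\[
ALG(I)\ \geq\ n-\frac{m_i}d\ \geq\
\left(1-2q-\frac3d\right)\frac N{d+1}-d\ln(2d)-2 .
\]
As $2q+\frac3d\leq\frac34$, the asymptotic competitive ratio is at most
\[
\frac{d+1}{1-2q-3/d}\ \leq\ (d+1)\left(1+8q+\frac{12}d\right)
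\ =\ d+O(\sqrt d\log d) .
\]
The finitely many dimensions excluded in this section are handled by
Theorem \ref{thm:all}.
\end{proof}

Theorems \ref{thm:lb}, \ref{thm:all}, and \ref{thm:high} together give
our main result.

\begin{theorem}
We have $R_2=R_2^{\rm rand}=3$. For every $d\geq2$,
\[
d+1\ \leq\ R_d^{\rm rand}\ \leq\ R_d\ \leq\
\min\left\{\lceil3d/2\rceil,\ d+O(\sqrt d\log d)\right\} .
\]
In particular, both $R_d/d$ and $R_d^{\rm rand}/d$ tend to $1$ as $d$
grows.
\end{theorem}

\begin{remark}
The values $R_d$ are infima, so the upper bound for $d=2$ means that for
every $\eps>0$ there is a deterministic algorithm of ratio at most
$3+\eps$. The lower bound $d+1$ is now known to be tight for $d=1$ and
$d=2$. We leave open whether it is tight for $d\geq3$. For example, our
bounds give $4\leq R_3\leq5$, in place of $3.5\leq R_3\leq6$.
\end{remark}

\end{document}
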